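\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\bR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{On the Most General Non-Linear Potential\\ for Massive Spin-2 Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all non-derivative interactions of $\cN$ metrics in
$D\geq3$ dimensions that are analytic about a Fierz-Pauli vacuum with
positive squared masses and satisfy the Hessian condition for the
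absence of Boulware-Deser ghosts. No ansatz is made for the potential.
It turns out to be a sum of bimetric terms and of determinants of sums
of vielbeins, arranged in a tree. The main step is to show that such a
potential is fixed, to all orders, by its values on proportional
metrics. This also rules out parity violation. For four or more
metrics, a generic mass matrix has no ghost-free completion. For the
potentials that survive, we derive the constraints on the ghosts and on
their momenta without restricting the relative boosts of the vielbeins.
\end{abstract}

\noindent{\bf Keywords:} massive gravity, multi-gravity

\section{Introduction and Summary of Results}

A theory with several metrics is the natural setting for massive spin-2
fields that interact with gravity and with each other. Such fields could
modify gravity at large distances or contribute to the dark sector. On
the theoretical side, their couplings are so tightly restricted by
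consistency that one can hope to list them all.

The free massive spin-2 field was described by Fierz and Pauli
\cite{FP}. Boulware and Deser \cite{BD} found that interactions
generically destroy one of its constraints and release a ghost. Building
on the Goldstone mode analysis of \cite{AGS,CNPT}, de Rham, Gabadadze
and Tolley \cite{dRG,dRGT} obtained mass terms that avoid the ghost in
the decoupling limit. Hassan and Rosen \cite{HR1} organized these into a
deformed determinant and argued that this $2$-parameter family exhausts
the possibilities for one massive field in four dimensions. They went on
to establish the non-linear constraints and to make the second metric
dynamical \cite{HR2,HR3,HR4}.

For more than two metrics the corresponding list has not been
established. Hinterbichler and Rosen \cite{HiR} proposed arbitrary wedge
products of vielbeins, but these generically have ghosts \cite{dRT}, as
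do cycles of bimetric couplings \cite{SNF}. Hassan and Schmidt-May
\cite{HSM} then found that the determinant of a sum of vielbeins evades
the obstruction. Recently Flinckman and Hassan \cite{FH2} argued that,
among the wedge products of \cite{HiR}, this is the only irreducible
ghost-free coupling of more than two fields, and showed that trees of
bimetric and determinant terms pass their test. That work is the closest
to the present one. It takes the wedge product form as its starting
point.\footnote{A companion paper on the uniqueness of that form is
announced in \cite{FH2}. We have not seen it.} A general function of
$\cN$ metrics has far more freedom. It can involve traces of arbitrarily
long products of matrices that do not commute, as well as the epsilon
tensor.

Here we solve the problem for a general function of the metrics. The
results are the following.
\begin{itemize}
\item Consider any analytic potential for $\cN$ metrics in $D\geq 3$
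  dimensions whose quadratic part describes one massless and $\cN-1$
  massive gravitons with positive squared masses. It satisfies the
  Hessian condition for the absence of the ghosts if and only if it is a
  tree of bimetric and determinant interactions, up to cosmological
  terms. The vielbein structure and the tree are both derived.
\item Two such potentials that agree on proportional metrics agree
  everywhere near the vacuum. Hence there is no freedom to add
  commutator terms at any order, and no parity violating potential is
  allowed.
\item We find exactly which Fierz-Pauli mass matrices have a ghost-free
  completion, and the number of free parameters in it. For $\cN\geq4$ a
  generic mass matrix has none. If $\cN\geq3$ and every pair of fields
  mixes, there is at most one.
\item For all the allowed potentials we derive the $\cN-1$ further
  constraints that remove the ghost momenta. For the determinant
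  interaction these were obtained in \cite{FH1} under the assumption
  that all vielbeins have equal boosts. That assumption is not needed
  here.
\end{itemize}

These statements hold to all orders in the fields, in a neighbourhood of
the vacuum, and no decoupling limit is taken. They concern
non-derivative interactions and the counting of modes. They say nothing
about the stability of particular solutions.

The paper is organized as follows. Section 2 sets out the assumptions,
reviews the known interactions and states the result precisely. In
section 3 we show that the potential is fixed by proportional metrics.
In section 4 we find its form on diagonal metrics and complete the
classification. The constraints of the resulting theories are derived in
section 5. Section 6 discusses consequences and limitations.

\section{General Structure of Multi-Metric Potentials}

In this section we specify the class of theories and write the no-ghost
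condition in a covariant form. We then describe the known solutions of
this condition.

\subsection{The Fierz-Pauli mass matrix}

We consider $\cN\geq2$ metrics of mostly plus signature in $D\geq3$
dimensions, with the action
\be
S=\int d^Dx\left[\sum_{I=1}^{\cN}\frac{\sqrt{-g_I}\,R(g_I)}{2\ell_I^{D-2}}
-V(g_1,\dots,g_{\cN})\right].
\label{S}
\ee
The potential contains no derivatives. We study it near a configuration
of proportional metrics. After constant rescalings, which only change
the $\ell_I$, this can be taken to be $g_I=\eta$. We write
$g_I=\eta+h_I$, raise indices with $\eta$ and denote traces by square
brackets.

Our first assumption is
\begin{itemize}
\item[(A1)] $V$ is real analytic near $g_I=\eta$, and
  $V(A^Tg_IA)=\det A\;V(g_I)$ for matrices $A$ near the identity.
\end{itemize}
This is general covariance, without parity. The expansion of $V$ then
starts as $\sum_Ia_I(1+\frac12[h_I])$, and these terms can be removed by
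subtracting $\sum_I a_I\sqrt{-g_I}$. Such cosmological terms are linear
in the lapses and have no effect on the classification. We assume that
they have been subtracted, so that flat space is a solution. The second
assumption concerns the spectrum around this vacuum.
\begin{itemize}
\item[(A2)] The potential has the Fierz-Pauli (FP) form
\be
V=\frac12\sum_{I,J}M^{IJ}\big([h_Ih_J]-[h_I][h_J]\big)+O(h^3)\,,
\label{FP}
\ee
where the symmetric matrix $M$ is positive semi-definite and its kernel
is spanned by $\one=(1,\dots,1)$.
\end{itemize}
The zero mode $\one$ is required by covariance and gives the massless
graviton. The other $\cN-1$ modes have positive squared masses.

\subsection{The Hessian condition}

Let $\gamma_I$ and $\pi_I$ be the spatial metrics and their momenta, and
let $N_I^A=(N_I,N_I^i)$ be the lapses and shifts. The $N_I^A$ enter the
Einstein-Hilbert Hamiltonians linearly, so their equations of motion are
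\be
\cR_{IA}(\gamma_I,\pi_I)+\frac{\p V}{\p N_I^A}=0\,,
\label{Neq}
\ee
where the $\cR_{IA}$ are the constraint functions of general relativity.
The number of these equations that determine lapses and shifts is the
rank of the Hessian of $V$ in the $N_I^A$. The others are constraints on
$\gamma_I$ and $\pi_I$. The FP theory has $D+\cN-1$ such constraints. Of
these, $D$ are due to general covariance and $\cN-1$ remove the ghosts.
The Boulware-Deser ghost arises when interactions raise the rank. We
therefore adopt the standard necessary condition for its absence (see,
for example, \cite{CCNP,Ban}).
\begin{itemize}
\item[(A3)] For all metrics near $\eta$, the Hessian of $V$ in the
  $D\cN$ lapses and shifts, at fixed spatial metrics, has rank at most
  $(D-1)(\cN-1)$.
\end{itemize}

To write this covariantly, take a covector $n$ and $\cN$ vectors $v_I$,
and define a quadratic form in the $v_I$ by
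\be
Q(n)[v]=\frac12\frac{d^2}{d\tau^2}\,
V\Big((1+\tau v_In^T)^T\,g_I\,(1+\tau v_In^T)\Big)\Big|_{\tau=0}\,.
\label{Q}
\ee
For $n=dt$ this deformation leaves $\gamma_I$ fixed and acts as
$N_I\to N_I(1+\tau v_I^0)$ and
$N_I^i\to N_I^i(1+\tau v_I^0)+\tau v_I^i$. Thus $2Q(dt)$ is the Hessian
of (A3) in a different basis. By covariance the bound on the rank holds
for an open set of $n$. The entries of $Q(n)$ are quadratic in $n$, so
its minors are polynomials, and we obtain
\be
\rank Q(n)\leq(D-1)(\cN-1)\qquad\text{for all } n\,.
\label{rank}
\ee
At the vacuum, (\ref{FP}) gives
\be
Q_0(n)[v]=\sum_{I,J}M^{IJ}\big(n^2\,v_I\cdot v_J
-(n\cdot v_I)(n\cdot v_J)\big)\,.
\label{Q0}
\ee
This is the familiar Maxwell kinetic matrix of the vector Goldstone
modes \cite{AGS}. It saturates (\ref{rank}) for $n^2\neq0$.

\subsection{Trees of bimetric and determinant interactions}

Two building blocks are known. For a pair of labels $\cA=\{I,J\}$ there
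is the deformed determinant \cite{HR1,HR3},
\be
V_\cA=\sqrt{-g_I}\,\sum_{k=1}^{D-1}\beta_k\,
e_k\Big(\sqrt{g_I^{-1}g_J}\Big)\,,
\label{bi}
\ee
where the $e_k$ are the elementary symmetric polynomials. For a set
$\cA$ of three or more labels there is the interaction of \cite{HSM},
\be
V_\cA=\mu\det u\,,\qquad u=\sum_{I\in\cA}r^IE_I\,,\qquad
\sum_{I\in\cA}r^I=1\,,
\label{det}
\ee
with $\mu\neq0$ and all $r^I\neq0$. The $E_I$ are vielbeins,
$g_I=E_I^T\eta E_I$, and their Lorentz frames are fixed by
\be
E_I^T\eta\,u=u^T\eta\,E_I\,,\qquad I\in\cA\,.
\label{sym}
\ee
The sum of these conditions with weights $r^I$ is an identity. For
$E_I=1+\theta_I$, with $\theta_I$ infinitesimal Lorentz generators, they
read $\theta_I=\sum_Jr^J\theta_J$. By the implicit function theorem they
therefore fix the frames near the vacuum, up to a common Lorentz
transformation. So (\ref{det}) is an analytic function of the metrics.

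Both (\ref{bi}) and (\ref{det}) are stationary values, with respect to
the Lorentz frames, of a polynomial of the type introduced in
\cite{HiR},
\be
W(E)\,d^Dx=\frac1{D!}\sum_{I_1,\dots,I_D}\beta^{I_1\cdots I_D}\,
\epsilon_{a_1\cdots a_D}\,E_{I_1}^{a_1}\wedge\cdots\wedge E_{I_D}^{a_D}\,,
\label{W}
\ee
with $\beta$ totally symmetric. For (\ref{det}) one has
$\beta^{I_1\cdots I_D}=\mu\, r^{I_1}\cdots r^{I_D}$. Its variation under
a change of the frame of $E_I$ is
$\mu r^I\det u\,[\theta_IE_Iu^{-1}]$, which vanishes by (\ref{sym}). For
(\ref{bi}), the component with $k$ labels $J$ and $D-k$ labels $I$ is
$\beta_k$, and the frames are such that $E_I^T\eta E_J$ is symmetric.

Now take a family of subsets $\cA\subset\{1,\dots,\cN\}$, each with at
least two elements. Draw one node for each label and one for each
subset, and join every subset to its elements. If this graph is a tree,
we call
\be
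V=\sum_\cA V_\cA+\sum_I\Lambda_I\sqrt{-g_I}
\label{tree}
\ee
a {\it tree potential}. Such combinations were considered in \cite{FH2}.
Counting the nodes and edges of the tree gives
\be
\sum_\cA\big(|\cA|-1\big)=\cN-1\,.
\label{count}
\ee

{\bf The main result:} {\it A potential that satisfies {\rm(A1)} and
{\rm(A2)} satisfies {\rm(A3)} if and only if it coincides, near the
vacuum, with a tree potential.}

Necessity is proved in sections 3 and 4. Sufficiency is proved in
section 5.1, which does not depend on those sections.

\section{The Potential is Fixed by Proportional Metrics}

With three or more metrics, generic configurations cannot be
diagonalized simultaneously. A calculation in a special sector would
therefore seem to leave most of the potential undetermined. In this
section we show that this is not so. The statement is:

{\it If $V$ and $V'$ satisfy {\rm(A1)--(A3)} and agree for all
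$g_I=c_I^2\eta$ with $c_I$ near $1$, then $V=V'$ near the vacuum.}

By covariance it is enough to compare the two at $g_\cN=\eta$. We also
set $v_\cN=0$, which cannot increase the rank of $Q$. Labels
$\alpha,\beta,\gamma,\delta$ run from $1$ to $\cN-1$. The matrix
$M^{\alpha\beta}$ is positive definite.

\subsection{The null directions of the Hessian}

Fix the $h_\alpha$ and let $Q_s(n)$ be the form (\ref{Q}) at
$g_\alpha=\eta+sh_\alpha$, regarded as a symmetric matrix. The matrix
$Q_0(n)$ annihilates the vectors $v_\alpha=t_\alpha n$, for any numbers
$t_\alpha$. We first show that these null vectors remain {\it linear} in
$n$ to all orders in $s$.

Let $G_s(n)$ be a formal power series in $s$ of linear maps
$t\mapsto v$, with coefficients linear in $n$ and with
$(G_0t)_\alpha=t_\alpha n$. Suppose that, for some $l\geq1$ and all $t$,
\be
\big(Q_sG_st\big)^\alpha=s^lX^\alpha+O(s^{l+1})\,.
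\label{X}
\ee
Each $X^\alpha$ is a covector, cubic in $n$ and linear in $t$. We claim
that
\be
X^\alpha=n^2\,Y^\alpha-(n\cdot Y^\alpha)\,n\,,
\label{XY}
\ee
with $Y^\alpha$ linear in $n$ and in $t$.

To see this, take $n^2\neq0$ and write $Q_s$ in a basis made of the
vectors $G_st$ and of transverse vectors, $n\cdot v_\alpha=0$. The
transverse block $Q_\perp$ equals $n^2M\otimes\eta+O(s)$. It is
invertible as a power series, and its size is the largest rank allowed
by (\ref{rank}). Its Schur complement must then vanish, that is,
\be
(G_st')^TQ_s\,G_st=(Q_sG_st')_\perp^T\,Q_\perp^{-1}\,(Q_sG_st)_\perp\,.
\label{Schur}
\ee
The right hand side starts at order $s^{2l}$. At order $s^l$ we thus get
$n\cdot X^\alpha=0$. At order $s^{2l}$, and for $t'=t$, the right hand
side is
\be
\frac1{n^2}\sum_{\alpha,\beta}(M^{-1})_{\alpha\beta}\,X^\alpha\cdot X^\beta\,,
\label{pole}
\ee
while the left hand side is a polynomial in $n$. So the sum in
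(\ref{pole}) vanishes on the light cone.

For real null $n$, the metric on the vectors orthogonal to $n$ is
positive semi-definite, and only multiples of $n$ have zero norm. Since
$M^{-1}$ is positive definite, every $X^\alpha$ is proportional to $n$
on the light cone. For $D\geq3$, a polynomial that vanishes on the real
light cone is divisible by $n^2$. Hence
\be
n\wedge X^\alpha=n^2\,\Omega^\alpha\,,\qquad n\wedge\Omega^\alpha=0\,,
\ee
where the two-form $\Omega^\alpha$ is quadratic in $n$. Taking the
divergence of the second equation with respect to $n$ gives
$\Omega^\alpha=n\wedge Y^\alpha$, with
$Y^\alpha_\nu=D^{-1}\p\Omega^\alpha_{\mu\nu}/\p n_\mu$. Thus
$n\wedge(X^\alpha-n^2Y^\alpha)=0$. Contracting with $n$ and using
$n\cdot X^\alpha=0$ gives (\ref{XY}).

Equation (\ref{XY}) says that $X=Q_0M^{-1}Y$. Replacing $G_st$ by
$G_st-s^lM^{-1}Y$ therefore raises $l$ by one and preserves the
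linearity in $n$. Starting from $G_0$ and iterating, we obtain a formal
series $G_s(n)$, linear in $n$, with $Q_sG_s=0$.

\subsection{The difference of two potentials}

Suppose that $V\neq V'$, and let $P(h_1,\dots,h_{\cN-1})$ be the lowest
non-zero homogeneous term of $V-V'$. It is Lorentz invariant, and it
vanishes when all $h_\alpha$ are multiples of $\eta$. The matrix $M$ can
be read off from (\ref{FP}) on proportional metrics, so it is the same
for $V$ and $V'$. Hence $P$ has degree $j\geq3$.

Let $H^{\alpha\beta}(A,B)$ be the second derivative of $P$ at $h$, taken
along $\delta h_\alpha=A$ and $\delta h_\beta=B$. With
$n\odot v=\frac12(nv+vn)$ we have
\be
(Q_s-Q'_s)[v]=2s^{j-2}\sum_{\alpha,\beta}
H^{\alpha\beta}(n\odot v_\alpha,\,n\odot v_\beta)+O(s^{j-1})\,.
\ee
Take the series $G'_s$ with $Q'_sG'_s=0$ and act on it with $Q_s$. This
gives an equation of the form (\ref{X}) with $l=j-2$, so (\ref{XY})
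applies. For each $\alpha$, $\beta$ and $h$ there is then a matrix $Y$
such that
\be
H^{\alpha\beta}(n\odot v,\,nn)=n^2\,(v\cdot Yn)-(n\cdot v)(n\cdot Yn)
\label{HY}
\ee
for all $n$ and $v$. Setting $v=n$ gives
\be
H^{\alpha\beta}(nn,nn)=0\,.
\label{Hnn}
\ee

Equation (\ref{Hnn}) states that $P$ is linear in the lapses. For
several fields this is a weak condition. For example, the trace
$[h_1h_2h_3h_4h_5]$, antisymmetrized in its five labels, satisfies it
and vanishes on all diagonal matrices.\footnote{A similar failure of
conditions like (\ref{Hnn}) to characterize total derivatives is known
for Lagrangians with second derivatives of several fields \cite{BCO}.}
The rest of (\ref{HY}) is what excludes such terms.

Differentiating (\ref{Hnn}) in $n$ along $v$ shows that the part of
$H^{\alpha\beta}(A,B)$ symmetric in $A$ and $B$ does not contribute to
(\ref{HY}). So (\ref{HY}) holds for the antisymmetric part $H_-$.
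Differentiating it in $n$ along $v$, and using
$H_-(n\odot v,n\odot v)=0$, gives
\be
H_-(vv,nn)=n^2\,(v\cdot Yv)-v^2\,(n\cdot Yn)
+(n\cdot v)\,(v\cdot Yn-n\cdot Yv)\,.
\ee
Products of the form $vv$ span the symmetric matrices. Therefore
\be
H_-(A,B)=[B][YA]-[A][YB]+[Y(BA-AB)]\,.
\label{Hminus}
\ee
For traceless $A$ and $B$ only the commutator term remains.

These are algebraic statements about a polynomial, so we may make a
complex change of basis that turns $\eta_{\mu\nu}$ into $\delta_{ab}$.
Then $P$ is an $SO(D)$ invariant polynomial, possibly with complex
coefficients. Let $\p_\alpha$ be the symmetric matrix of derivatives
$\p/\p h_{\alpha\,ab}$ and let $d_\alpha$ be its traceless part.
Equation (\ref{Hnn}) becomes
\be
\p_\alpha^{(ab}\p_\beta^{cd)}P=0\,,
\label{R1}
\ee
and the traceless part of (\ref{Hminus}) becomes
\be
\big(d_\alpha^{ab}d_\beta^{cd}-d_\beta^{ab}d_\alpha^{cd}\big)P
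=\kappa\,\big(\delta^{bc}Z^{ad}+\delta^{ac}Z^{bd}
+\delta^{bd}Z^{ac}+\delta^{ad}Z^{bc}\big)P\,,
\label{R2}
\ee
where
\be
Z=\tfrac12\,(d_\alpha d_\beta-d_\beta d_\alpha)\,,\qquad
\kappa=\frac2{D+2}\,.
\ee
Indeed, the commutator term has the index structure of the right hand
side of (\ref{R2}) with some antisymmetric matrix in place of
$\kappa ZP$. Contracting $b$ with $c$ identifies this matrix.

\subsection{Vanishing of the difference}

We now show that a homogeneous $SO(D)$ invariant polynomial that obeys
(\ref{R1}) and (\ref{R2}), and vanishes when all $h_\alpha$ are
multiples of the unit matrix, is zero. Suppose not, and let $P$ be a
counterexample of the lowest possible degree. This degree is positive.
The polynomials $[\p_\alpha]P$ have all the listed properties and lower
degree, so they vanish. Acting on $P$ and its derivatives, $\p_\alpha$
can thus be replaced by $d_\alpha$.

Write $\simeq$ for equality of two operators acting on $P$. The
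components of the $d_\alpha$ commute, so any such relation can be
multiplied by further components. Contracting $c$ with $d$ in (\ref{R1})
gives
\be
d_\alpha d_\beta\simeq-d_\beta d_\alpha\,.
\label{anti}
\ee
Hence $Z\simeq d_\alpha d_\beta$, and $[d_\alpha d_\beta]\simeq0$. Next,
contract (\ref{R2}) with $d_\gamma^{bc}$ to get
\be
d_\alpha d_\gamma d_\beta-d_\beta d_\gamma d_\alpha
\simeq\kappa\,(d_\gamma Z+Zd_\gamma)\,.
\ee
By (\ref{anti}) the left hand side is $-2d_\alpha d_\beta d_\gamma$ and
the right hand side is $2\kappa\,d_\alpha d_\beta d_\gamma$. Therefore
\be
d_\alpha d_\beta d_\gamma\simeq0\,.
\label{cube}
\ee
It follows that the trace of every product of one or more $d$'s
annihilates $P$.

To handle the epsilon tensor, introduce the one-forms
$\vartheta_\alpha^e=d_\alpha^{ea}dx^a$ and the two-forms
$F_{\alpha\beta}=\vartheta_\alpha^e\wedge\vartheta_\beta^e
=(d_\alpha d_\beta)^{ab}dx^a\wedge dx^b$. These obey
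$F_{\alpha\beta}=-F_{\beta\alpha}$ and
$dx^e\wedge\vartheta_\alpha^e=0$. Write (\ref{R2}) for
$d_\beta^{eb}d_\gamma^{fc}-d_\gamma^{eb}d_\beta^{fc}$ and multiply it by
$\vartheta_\alpha^e\wedge dx^b\wedge dx^c\wedge\vartheta_\delta^f$. On
the right hand side only the term with $\delta^{ef}$ survives, and we
find
\be
F_{\alpha\beta}\wedge F_{\gamma\delta}
+F_{\alpha\gamma}\wedge F_{\delta\beta}
\simeq\kappa\,F_{\alpha\delta}\wedge F_{\beta\gamma}\,.
\ee
This relation and its two cyclic permutations in $\beta,\gamma,\delta$
are three linear equations for three quantities. Their determinant is
$\pm(2-\kappa)(1+\kappa)^2\neq0$, so
\be
F_{\alpha\beta}\wedge F_{\gamma\delta}\simeq0\,.
\label{FF}
\ee

By the first fundamental theorem of invariant theory \cite{Weyl}, every
$SO(D)$ invariant polynomial in a set of tensors is a linear combination
of complete contractions with Kronecker deltas and at most one epsilon
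tensor. For the matrices $d_\alpha$, such a contraction is a product of
traces, possibly multiplied by an epsilon tensor whose indices are
joined in pairs by products of matrices. The latter requires $D$ to be
even, so there are at least two such products. A product of fewer than
two matrices is symmetric and drops out, and one of more than two
vanishes by (\ref{cube}). If all products have two factors, the
contraction vanishes by (\ref{FF}). We conclude that {\it every}
homogeneous invariant operator of positive degree annihilates $P$.

One such operator is $\bar P(\p)$, obtained by conjugating the
coefficients of $P$ and replacing $h_\alpha$ by $\p_\alpha$. But if
$P=\sum_\nu c_\nu h^\nu$ in orthonormal coordinates on the symmetric
matrices, with $\nu$ a multi-index, then
\be
\bar P(\p)P=\sum_\nu\nu!\,|c_\nu|^2>0\,.
\ee
This is a contradiction. So $V$ and $V'$ have the same Taylor series,
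and the statement at the beginning of this section follows.

{\bf Parity:} Let $\sigma$ be a spatial reflection. If $V$ satisfies
(A1)--(A3), then so does $V'(g_I)=V(\sigma^Tg_I\sigma)$, and the two
agree on proportional metrics. Hence $V'=V$. The Taylor coefficients of
$V$ are thus invariant under the full orthogonal group, and are real
linear combinations of products of traces of products of the $h_I$.

\section{The General Ghost-Free Potential}

In this section we find the values of $V$ on diagonal metrics and show
that they are those of a tree potential.

It is convenient to use Euclidean signature. Replacing $\eta$ by
$\delta$ in the traces defines a real analytic, $O(D)$ invariant
function of Euclidean metrics, which we still call $V$. It is related to
the original one by a complex change of basis. Covariance and the
vanishing of the minors in (\ref{rank}) are analytic identities, so they
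continue to hold. Indices $a,b,c$ now run from $1$ to $D$, and
$g_I=E_I^TE_I$. We collect the $(a,b)$ entries of all the vielbeins into
a vector $E_{ab}\in\bR^\cN$, and write $\lambda_a=E_{aa}$. All
$\lambda_a$ lie in a small ball around $\one$.

\subsection{Diagonal metrics}

Fix a direction $c$ and suppose that $E_{ac}=E_{ca}=0$ for all
$a\neq c$. Take $n$ along the $c$ axis. The reflection of this axis
leaves the metrics unchanged. In (\ref{Q}) it preserves the components
$v^c_I$ and reverses all the others. So $Q(n)$ splits into a lapse part,
which depends on the $v_I^c$, and a shift part.

At the vacuum the shift part has rank $(D-1)(\cN-1)$, and nearby its
rank cannot be smaller. By (\ref{rank}) the lapse part must vanish. Thus
$V$ is affine in $\lambda_c$. Covariance under rescalings of $x^c$ makes
it homogeneous of degree one, so
\be
V\ \text{is linear in}\ \lambda_c\quad\text{whenever}\quad
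E_{ac}=E_{ca}=0\ \text{for all}\ a\neq c\,.
\label{lin}
\ee
On diagonal vielbeins this holds for every $c$, and therefore
\be
V=\beta(\lambda_1,\dots,\lambda_D)=\sum_{I_1,\dots,I_D}
\beta^{I_1\cdots I_D}\,\lambda_{1,I_1}\cdots\lambda_{D,I_D}\,.
\label{diag}
\ee
The tensor $\beta$ is totally symmetric, because permutations of the
axes belong to $O(D)$. Comparing with (\ref{FP}) gives
\be
m\equiv\beta(\,\cdot\,,\,\cdot\,,\one,\dots,\one)=-4M\,.
\label{m}
\ee

\subsection{Off-diagonal fluctuations}

Let $W(E)$ be the polynomial (\ref{W}) built from the tensor $\beta$ of
(\ref{diag}). We use it only for comparison, and make no assumption on
how it is related to $V$ away from diagonal vielbeins. The difference
\be
U(E)=V(E^TE)-W(E)
\ee
vanishes on diagonal vielbeins. It is invariant under
$E_I\to\sigma E_I\sigma$ for every $\sigma=\diag(\pm1,\dots,\pm1)$. Its
expansion in the off-diagonal entries must then have the form
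\be
U=\sum_{a<b}q_{ab}(E_{ab},E_{ba})+\text{higher orders}\,,
\label{U}
\ee
where each $q_{ab}$ is a quadratic form on $\bR^{2\cN}$ that depends on
the $\lambda$'s. We set $q_{ba}(y,x)=q_{ab}(x,y)$.

The deformation in (\ref{Q}) is $E_I\to E_I+\tau w_In^T$, with
$w_I=E_Iv_I$. The polynomial $W$ is affine in $\tau$, since
$n\wedge n=0$. So at a diagonal configuration,
\be
Q(n)=\sum_{a<b}q_{ab}(n_bw_a,\,n_aw_b)\,,\qquad w_a\in\bR^\cN\,.
\label{Qq}
\ee
Comparing with (\ref{Q0}), the vacuum values are
$q_{ab}(x,y)=(x-y)^TM(x-y)$. We now derive three properties of $q_{12}$.

{\bf Positivity:} For $n=(1,1,0,\dots,0)$, equation (\ref{Qq}) reads
\be
Q(n)=q_{12}(w_1,w_2)+\sum_{c\geq3}
\big(q_{c1}(w_c,0)+q_{c2}(w_c,0)\big)\,.
\ee
This is a sum of $D-1$ forms in separate variables. Each has $\cN-1$
positive eigenvalues at the vacuum, and hence at least that many nearby.
The bound (\ref{rank}) leaves room for no other non-zero eigenvalue.
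Thus $q_{12}$ is positive semi-definite of rank $\cN-1$, and its kernel
has dimension $\cN+1$.

{\bf The kernel does not depend on $\lambda_3,\dots,\lambda_D$:} Let
$c\geq3$. When $E_{12}$ and $E_{21}$ are the only off-diagonal entries,
$W$ is linear in $\lambda_c$, and so is $V$ by (\ref{lin}). Hence
$q_{12}$ is linear in $\lambda_c$. Take $(x,y)$ in the kernel for one
value of $\lambda_c$. Then $q_{12}(x,y)$ is a linear function of
$\lambda_c$ that is non-negative on an open set and vanishes at an
interior point. It vanishes identically. By positivity, $(x,y)$ is in
the kernel for all $\lambda_c$.

{\bf The kernel is determined by $\beta$:} Define the symmetric matrix
$B=\beta(\,\cdot\,,\,\cdot\,,\lambda_3,\dots,\lambda_D)$. With
$E_{12}=x$, $E_{21}=y$ and no other off-diagonal entries,
\be
W=\sum_{I,J}B^{IJ}\,(\lambda_{1,I}\lambda_{2,J}-x_Iy_J)\,.
\ee
Rotate each frame in the $12$ plane by its own infinitesimal angle
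$\theta_I$. Multiplying vectors component by component, the variations
are
\be
\delta x=\theta\lambda_2\,,\qquad\delta y=-\theta\lambda_1\,,\qquad
\delta\lambda_1=\theta y\,,\qquad\delta\lambda_2=-\theta x\,.
\ee
The metrics do not change, so $\delta U=-\delta W$. To first order in
$x$ and $y$ this gives, with $q_{12}$ read as a bilinear form,
\be
2\,q_{12}\big((\theta\lambda_2,-\theta\lambda_1),(x,y)\big)
=\theta\cdot\Phi_B(x\wedge\lambda_1-y\wedge\lambda_2)\,.
\label{Ward}
\ee
Here $(x\wedge\lambda)_{IJ}=x_I\lambda_J-\lambda_Ix_J$, and for any
antisymmetric matrix $\Omega$ we have defined
\be
\Phi_B(\Omega)_I=\sum_JB^{IJ}\,\Omega_{IJ}\,.
\ee
The map $\Phi_B$ takes values in the hyperplane
$\mathcal H\subset\bR^\cN$ of vectors whose components sum to zero.

By (\ref{Ward}), the kernel of $q_{12}$ is contained in the kernel of
\be
(x,y)\ \mapsto\ \Phi_B(x\wedge\lambda_1-y\wedge\lambda_2)\,.
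\label{map}
\ee
At the vacuum this map is $4M(x-y)$. Near the vacuum it is therefore
onto $\mathcal H$, even when restricted to $x=0$ or to $y=0$. Its kernel
has dimension $\cN+1$, so the two kernels are equal.

We have now shown that the kernel of (\ref{map}) is unchanged when
$\lambda_3,\dots,\lambda_D$ are set to $\one$, that is, when $B$ is
replaced by $m$. This is the counterpart of the requirement, used in
\cite{dRT,HSM,FH2}, that the frame rotations be independent of the
lapses. Here it follows from (A3) for a general potential.

Two linear maps onto $\mathcal H$ with the same kernel differ by a
linear transformation $\Gamma$ of $\mathcal H$. So
$\Phi_B=\Gamma\,\Phi_m$ on all matrices
$x\wedge\lambda_1-y\wedge\lambda_2$. Setting $y=0$ determines $\Gamma$
and shows that it does not depend on $\lambda_2$. Setting $x=0$ shows
that it does not depend on $\lambda_1$. As $x$ and $\lambda_1$ vary, the
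$x\wedge\lambda_1$ span all antisymmetric matrices, so
$\Phi_B=\Gamma\,\Phi_m$ identically. Applying this to
$\bz_I\wedge\bz_J$, where the $\bz_I$ are the standard basis vectors of
$\bR^\cN$, we arrive at
\be
B^{IJ}\,(\bz_I-\bz_J)=m^{IJ}\,\Gamma(\bz_I-\bz_J)\,,\qquad I\neq J\,.
\label{key}
\ee

\subsection{Solving for the couplings}

Say that two distinct labels are {\it linked} if $m^{IJ}\neq0$. The
resulting graph is connected, since otherwise $M$ would have more than
one zero mode. We use its standard decomposition into {\it blocks}
\cite{Diestel}. Two distinct links are in the same block if they lie on
a common simple cycle. A block is either a single link, or has at least
three labels, each of which lies on at least two of its links. The label
sets $\cA$ of the blocks form a tree in the sense of section 2.3.

If $I$ and $J$ are not linked, (\ref{key}) gives $B^{IJ}=0$. If they are
linked, $\bz_I-\bz_J$ is an eigenvector of $\Gamma$ with eigenvalue
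$B^{IJ}/m^{IJ}$. Around a simple cycle these eigenvectors add up to
zero, while any proper subset of them is linearly independent. Since
eigenspaces with different eigenvalues are independent, all eigenvalues
on the cycle are equal. So $B^{IJ}/m^{IJ}$ is the same for all links of
a block.

This holds for an open set of $\lambda_3,\dots,\lambda_D$. Each block
therefore has a symmetric tensor $\rho$, whose components sum to one,
such that for $I\neq J$,
\be
\beta^{IJK_1\cdots K_{D-2}}=
\begin{cases}
m^{IJ}\,\rho^{K_1\cdots K_{D-2}} & \text{if $IJ$ is a link of the block,}\\
0 & \text{if $I$ and $J$ are not linked.}
\end{cases}
\label{rho}
\ee
It remains to impose the total symmetry of $\beta$.

Suppose that $IJ$ is a link of a block, and that $\rho$ has a non-zero
component containing a third label $K$. Then $\beta$ has a non-zero
component containing $I$, $J$ and $K$, so $IK$ and $JK$ are links. They
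form a triangle with $IJ$ and thus belong to the same block. We call
this the {\it triangle rule}. In particular, $\rho$ involves only the
labels of its own block.

{\bf Blocks with two labels:} The components (\ref{rho}) involve only
$I$ and $J$. They are the $D-1$ parameters $\beta_k$ of the bimetric
potential (\ref{bi}).

{\bf Larger blocks:} Let $r^K$ be the sum of $\rho^{KK_2\cdots K_{D-2}}$
over the remaining labels, so that $\sum_Kr^K=1$. If $IJ$ and $JK$ are
two links of the block, the symmetry of $\beta$ gives
\be
m^{IJ}\,r^K=m^{JK}\,r^I\,.
\label{mr}
\ee
Choose $K$ with $r^K\neq0$. Any other label $I$ of the block lies on a
link $IJ$ of the block with $J\neq K$. By the triangle rule $IK$ and
$JK$ are links, and (\ref{mr}) gives $r^I\neq0$. So all the $r^I$ of the
block are non-zero. The argument then applies to every $K$, and shows
that all pairs of labels in the block are linked.

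Dividing (\ref{mr}) by $r^Ir^Jr^K$, we see that $m^{IJ}/(r^Ir^J)$ takes
the same value on adjacent links. Hence
\be
m^{IJ}=\mu\,r^Ir^J\,,\qquad I\neq J\,,
\label{mfac}
\ee
with a single constant $\mu\neq0$ for the block.

Now let $\mathcal S$ be a list of $D-2$ labels of the block, and define
$\varphi(\mathcal S)=\rho^{\mathcal S}/\prod_{K\in\mathcal S}r^K$. Let
$\mathcal S'$ be obtained by changing one entry $J$ into another label
$K$, and choose a label $I\neq J,K$ in the block. The components
$\beta^{IK\mathcal S}$ and $\beta^{IJ\mathcal S'}$ are equal by
symmetry. By (\ref{rho}) and (\ref{mfac}) this means that
$\varphi(\mathcal S)=\varphi(\mathcal S')$. So $\varphi$ is constant,
and the normalizations of $\rho$ and $r$ give $\varphi=1$. We conclude
that
\be
\beta^{I_1\cdots I_D}=\mu\,r^{I_1}\cdots r^{I_D}
\ee
whenever the labels lie in the block and are not all equal. These are
the couplings of the determinant (\ref{det}).

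By (\ref{rho}) and the triangle rule, every non-zero component of
$\beta$ with two distinct labels belongs to exactly one block. The
remaining components $\beta^{I\cdots I}$ can be matched by the
cosmological terms in (\ref{tree}).

\subsection{The full potential}

Let $V'$ be the tree potential with the couplings just found. For
diagonal metrics, diagonal vielbeins solve the conditions on the frames.
So $V'$ equals (\ref{diag}) on diagonal metrics, in either signature,
and there it agrees with $V$.

The potential $V'$ satisfies (A1) by construction and (A3) by section
5.1. Through second order the only invariants are $[h_I]$, $[h_Ih_J]$
and $[h_I][h_J]$, and these are distinguished by diagonal matrices.
Hence $V'$ also satisfies (A2). Proportional metrics are diagonal, so
the result of section 3 gives $V=V'$. This proves that every potential
obeying (A1)--(A3) is a tree potential.

\section{The Constraints of the Tree Potentials}

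We return to Lorentzian signature. We first check that tree potentials
satisfy the Hessian condition. We then show that they also have the
second set of constraints needed to remove the ghosts.

\subsection{The lapse constraints}

The argument here follows \cite{HiR,HSM}. For each term $V_\cA$ write
$E_I=L_I\bar E_I$, where $L_I$ is a Lorentz transformation and
$\bar E_I$ is the vielbein in the time gauge, $\bar E_I^0=N_Idt$. The
frames $L_I$ are chosen separately for each $\cA$. The lapses and shifts
appear only in the time components of the $E_I$, and do so linearly.
Thus (\ref{W}) takes the form
\be
W_\cA=\sum_{I\in\cA}N_I^A\,C^\cA_{IA}(\gamma,L)\,.
\ee
Since $W_\cA$ is stationary in the frames,
$\p V_\cA/\p N_I^A=C_{IA}^\cA(\gamma,L)$.

The purely spatial components of (\ref{sym}), or of the symmetry of
$E_I^T\eta E_J$ in the bimetric case, involve only $\gamma$ and $L$. At
the vacuum their linearization sets the relative spatial rotations to
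zero. Near the vacuum they therefore determine the relative frames in
terms of $\gamma$ and of $(D-1)(|\cA|-1)$ relative boosts $p$. At fixed
$\gamma$, the gradient $C^\cA_{IA}$ depends on the lapses and shifts
only through these boosts. So the Hessian of $V_\cA$ has rank at most
$(D-1)(|\cA|-1)$. Summing over $\cA$ and using (\ref{count}) gives (A3).
This completes the proof of the main result.

From now on we also assume (A2). The equations (\ref{Neq}) read
\be
\cR_{IA}+\sum_{\cA\ni I}C_{IA}^\cA(\gamma,p)=0\,,
\label{NeqC}
\ee
where the cosmological terms have been included in $\cR_{IA}$. There are
$(D-1)(\cN-1)$ boosts in all. By (\ref{Q0}), the Hessian in the shifts
has this same rank at the vacuum, and it factors through the derivative
of the shift equations with respect to $p$. So the shift equations can
be solved for all the boosts as functions of $\gamma$ and of the
$\cR_{Ii}$.

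Covariance gives $\sum_{I\in\cA}C^\cA_{Ii}=0$, so the remaining $D-1$
shift equations are the constraints $\sum_I\cR_{Ii}=0$. The $\cN$ lapse
equations then contain only $\gamma$ and $\pi$, and are also
constraints.

\subsection{The constraints on the ghost momenta}

It is simplest to obtain the remaining constraints from the Bianchi
identities, as was done for massive gravity in \cite{DMZ,DSWZ}. Let an
infinitesimal diffeomorphism $\xi$ act on $g_I$ alone, and write the
variation of $\int V_\cA$ as $\int\xi^\mu\cJ^\cA_{I\mu}$. Then
\be
\sum_{I\in\cA}\cJ_I^\cA=0\,,\qquad\sum_{\cA\ni I}\cJ_I^\cA=0\,.
\ee
The first equation is an identity, by the covariance of $V_\cA$. The
second is the divergence of the field equation for $g_I$. So $\cJ$ is a
flow along the edges of the tree that is conserved at every node.
Removing the leaves one at a time shows that every $\cJ_I^\cA$ vanishes
on shell. We can thus treat each $\cA$ separately.

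Let $\omega_I$ be the torsion-free spin connection of $E_I$ and
$\nabla_I$ its covariant exterior derivative. Define $(D-1)$-forms
$T_{Ia}$ by $\delta W_\cA\,d^Dx=\sum_I\delta E_I^a\wedge T_{Ia}$. Up to
a Lorentz transformation, under which $W_\cA$ is stationary, the
diffeomorphism acts as $\delta E_I^a=\nabla_I(\xi^\mu E^a_{I\mu})$.
Hence $\cJ_I^\cA=0$ is equivalent to $\nabla_IT_{Ia}=0$.

We claim that for both types of interaction this implies
\be
(\omega_I-\omega_J)^{ab}\wedge\cE_{ab}=0\,,\qquad I,J\in\cA\,,
\label{vec}
\ee
where, in terms of the tensor $\rho$ of (\ref{rho}),
\be
\cE_{ab}=\epsilon_{abc_1\cdots c_{D-2}}\sum_{K_1,\dots,K_{D-2}}
\rho^{K_1\cdots K_{D-2}}\,
E^{c_1}_{K_1}\wedge\cdots\wedge E^{c_{D-2}}_{K_{D-2}}\,.
\ee
For four-dimensional massive gravity this form of the vector constraint
is due to \cite{DSWZ}. Below we write $\Delta=\omega_I-\omega_J$.

{\bf The determinant interaction:} Here $T_{Ia}=r^IT_a$, where
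$T_a\propto\epsilon_{ab_1\cdots b_{D-1}}u^{b_1}\wedge\cdots\wedge
u^{b_{D-1}}$ is the same for all $I$. Subtracting the equations for $I$
and $J$ gives $\Delta^{ab}\wedge T_b=0$, that is,
$(u^{-1})^\mu_b\,\Delta_\mu^{ab}=0$. On the other hand, $\cE_{ab}$ is
built from $u$ alone, and
\be
u^c\wedge\Delta^{ab}\wedge\cE_{ab}\ \propto\
\det u\;(u^{-1})^\mu_b\,\Delta_\mu^{cb}\;d^Dx\,.
\ee
Since $u$ is invertible, (\ref{vec}) follows.

{\bf The bimetric interaction:} Using $\nabla_IE_I^b=0$ and
$\nabla_IE_J^b=\Delta^b{}_d\wedge E_J^d$, we find that $\nabla_IT_{Ia}$
is a non-zero multiple of the left hand side of
\be
\Delta^b{}_d\wedge E_J^d\wedge\cE_{ab}
=\tfrac12\,E_{Ja}\wedge\Delta^{bd}\wedge\cE_{bd}\,.
\label{id}
\ee
This identity is polynomial in the symmetric matrix $E_JE_I^{-1}$, so it
is enough to check it in a complex orthonormal frame where
$E_J^a=s_aE_I^a$. There,
$E_I^c\wedge E_I^d\wedge\cE_{ab}
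=f_{ab}\,(\delta^c_a\delta^d_b-\delta^c_b\delta^d_a)$
for some $D$-forms $f_{ab}=f_{ba}$. Writing
$\Delta^{ab}=\Delta_c^{ab}E_I^c$, both sides of (\ref{id}) equal
$s_a\sum_bf_{ab}\,\Delta_b^{ab}$. Since $E_J$ is invertible, (\ref{vec})
follows again.

Now pull the $(D-1)$-form equation (\ref{vec}) back to a surface of
constant time. The pull-back of $E_I$ depends only on $\gamma_I$ and
$L_I$. The pull-back of $\omega_I$ is
\be
\omega_{Ii}=L_I\,\bar\omega_{Ii}\,L_I^{-1}+L_I\,\p_iL_I^{-1}\,.
\ee
The components of $\bar\omega_{Ii}$ are the spatial spin connection and
the extrinsic curvature, and the latter is an algebraic function of
$\gamma_I$ and $\pi_I$. A common Lorentz transformation drops out of
(\ref{vec}), and the relative frames were expressed in terms of $\gamma$
and $\pi$ in section 5.1. Therefore the equations
\be
(\omega_I-\omega_J)^{ab}\wedge\cE_{ab}\,\Big|_{t=\text{const}}=0
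\label{second}
\ee
contain only the canonical variables and their spatial derivatives. They
are free of lapses and shifts for any values of the boosts near the
vacuum. There are $|\cA|-1$ of them for each $\cA$, and $\cN-1$ in all.

At linear order (\ref{vec}) becomes
$\p^\mu(h_I-h_J)_{\mu\nu}-\p_\nu[h_I-h_J]=0$, and (\ref{second}) is its
$\nu=0$ component. This is the FP constraint on the ghost momentum. The
constraints of section 5.1 likewise reduce to those of the FP theory.
The whole set is independent in the linear theory, and hence near the
vacuum. Subtracting these constraints and $D$ gauge conditions from the
$\cN D(D-1)$ canonical variables leaves
\be
\cN D(D-1)-(D-1)-\cN-(\cN-1)-D=D(D-3)+(\cN-1)(D+1)(D-2)\,.
\ee
This is the dimension, per point, of the phase space of one massless and
$\cN-1$ massive gravitons. The interacting theory thus has no more modes
than the free one. In four dimensions their number is $2+5(\cN-1)$.

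\section{Discussion of results and conclusions}

We close with some consequences of the classification and with the
questions that it leaves open.

{\bf Which mass matrices can be completed?} At the quadratic level any
matrix $M$ obeying (A2) is acceptable. A ghost-free completion exists if
and only if the off-diagonal entries factorize as in (\ref{mfac}) on
every block with three or more labels. Necessity was shown in section
4.3. For sufficiency, note that
\be
x^TMx=\frac14\sum_{I<J}m^{IJ}(x_I-x_J)^2\,.
\ee
Because the blocks form a tree, the differences $x_I-x_J$ in different
blocks are independent, so each block contributes a form of rank
$|\cA|-1$. A factorized block with $\sum_Ir^I=0$ would contribute a form
of rank one, which is excluded. Hence $r$ can be normalized as in
(\ref{det}), and the corresponding tree potential has the given mass
matrix.

For $\cN=3$ the condition is empty, since any three non-zero numbers
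factorize in this way. For $\cN=4$ with all entries non-zero it reads
\be
M^{12}M^{34}=M^{13}M^{24}=M^{14}M^{23}\,.
\ee
In general, when every pair of fields mixes, only an $\cN$-parameter
family survives out of $\cN(\cN-1)/2$ parameters. A closed chain of four
or more fields with only nearest-neighbour mixing has no completion,
whatever higher order potential terms are added.

{\bf How many parameters are left?} On a larger block, $\mu$ and the
$r^I$ are determined by the mass matrix. On a block with two labels the
mass matrix fixes only
$m^{IJ}=\sum_k\binom{D-2}{k-1}\beta_k$. Once the quadratic action is
given, the theory therefore has $D-2$ free parameters for each block
with two labels, and no others.

{\bf Massive gravity.} The classification concerns only the potential,
so it also applies when $g_\cN$ is a fixed reference metric. Indeed, by
covariance the $D$ directions $v_1=\dots=v_\cN$ are null directions of
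the Hessian, and setting $v_\cN=0$ does not change its rank. For $\cN=2$
and $D=4$ one recovers the $2$-parameter family of \cite{dRGT,HR1},
whose uniqueness was argued there from the decoupling limit. A
derivation from the Hessian condition was pursued in \cite{Ban} for
$D=3$, by series expansions checked to sixth order. The argument given
here covers all orders and all $D\geq3$.

{\bf What is not covered?} The positivity of the mass matrix was used
twice, in section 3.1 and in section 4.2. We have not classified
potentials with tachyonic modes or additional massless modes, nor those
that are not analytic at a proportional configuration. Derivative
interactions and couplings to matter also lie outside (\ref{S}).
Finally, the equality of $V$ with a tree potential extends by analytic
continuation to any connected region where both are analytic, but for
$\cN>2$ we have not determined how far from the vacuum the frame
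conditions (\ref{sym}) can be solved.

\end{document}
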